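\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Gelation and weak fragmentation]{Complete gelation and mass conservation for coagulation-fragmentation equations with weak fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coagulation-fragmentation equation with coagulation kernel $x^\alpha y^\beta+x^\beta y^\alpha$, $0<\alpha\le\beta\le 1<\lambda:=\alpha+\beta$, and binary fragmentation kernel $(1+x+y)^\gamma$, $\gamma<\lambda-2$, is known to exhibit gelation when the initial mass is large. The question whether it does so for all initial data is settled: a non-zero mass-conserving solution exists if and only if $\gamma\ge\beta-2$ or $\lambda=2$, and otherwise the mass of every weak solution decays to zero. In particular, the threshold is not the value $(\lambda-3)/2$ predicted by formal arguments. The results are obtained for multiple fragmentation and a general class of rates.
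\end{abstract}

\maketitle

\section{Introduction}\label{s1}

When particles merge in pairs and break up spontaneously, the density $f(t,x)\ge 0$ of particles of size $x>0$ at time $t\ge 0$ is governed by the coagulation-fragmentation equation
\begin{subequations}\label{a1}
\begin{equation}
\partial_t f = \mathcal{C}f+\mathcal{F}f \;\text{ in }\; (0,\infty)^2\ , \qquad f(0)=f^{in}\ , \label{a1a}
\end{equation}
where
\begin{align}
\mathcal{C}f(x) & := \frac12\int_0^x K(y,x-y)f(y)f(x-y)\dd y - f(x)\int_0^\infty K(x,y)f(y)\dd y\ , \label{a1b}\\
\mathcal{F}f(x) & := \int_x^\infty a(y)b(x,y)f(y)\dd y - a(x)f(x)\ . \label{a1c}
\end{align}
\end{subequations}
Here $K$ is the coagulation kernel, $a$ is the overall fragmentation rate, and $b(\cdot,y)\ge0$ is the distribution of the fragments of a particle of size $y$, so that
\begin{equation}
\int_0^y x\,b(x,y)\dd x=y\ , \qquad y>0\ . \label{a2}
\end{equation}
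Each single reaction preserves mass, and a solution is called \textsl{mass-conserving} if
\begin{equation}
\int_0^\infty x f(t,x)\dd x=\varrho:=\int_0^\infty x f^{in}(x)\dd x\ , \qquad t\ge 0\ . \label{a3}
\end{equation}
A superlinear kernel may nevertheless carry mass to infinite size in finite time. This is \textsl{gelation}, and fragmentation acts against it. The competition between the two is studied by Escobedo, Mischler, and Perthame \cite{EMP02} and by Escobedo, Lauren\c{c}ot, Mischler, and Perthame \cite{ELMP03}, the model case being
\begin{equation}
K(x,y)=x^\alpha y^\beta+x^\beta y^\alpha\ , \qquad a(x)=\frac{x(1+x)^\gamma}{2}\ , \qquad b(x,y)=\frac2y\ , \label{a4}
\end{equation}
with $0\le\alpha\le\beta\le1$ and $\gamma\in\mathbb{R}$. This choice of $a$ and $b$ corresponds to the binary fragmentation kernel $(1+x+y)^\gamma$. Let $\lambda:=\alpha+\beta$. Mass-conserving solutions of arbitrary mass exist if $\lambda\le1$ or $\gamma>\lambda-2$ \cite{BaCa90, daCo95, ELMP03}. For the balanced case $\gamma=\lambda-2$ and its homogeneous counterpart we refer to \cite{Laur19, LavR15, TrVa22, Van26, ViZi89}.

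We are concerned with the remaining range $\lambda>1$, $\gamma<\lambda-2$, that of \textsl{weak fragmentation}. In that range, gelation takes place as soon as $\varrho$ is large enough \cite{ELMP03, EMP02}, see also \cite{Jeon98, Laur00}. Without fragmentation, it takes place for every $f^{in}\not\equiv0$ \cite{EMP02}, and these works leave open whether this persists under weak fragmentation. Formal arguments, see \cite{ELMP03} and the survey \cite{daCo15}, single out the exponent $(\lambda-3)/2$. It is the value of $\gamma$ for which the mass fluxes produced by the two mechanisms on the gelation tail $x^{-(\lambda+3)/2}$ are of the same order. The prediction is that solutions of small mass conserve it when $(\lambda-3)/2<\gamma<\lambda-2$, and that all non-zero solutions gel when $\gamma<(\lambda-3)/2$. We know of no proof of either statement. The small mass results in \cite{FoMi04, Laur19} require fragmentation to be at least as strong as coagulation. Within the weak regime, suppression of gelation has recently been shown by Matveev \cite{Matv26} for a discrete model in which the second moment solves a closed equation (multiplicative kernel and breakup into monomers at a constant rate).

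The aim of this paper is to answer the question for all values of the parameters in \eqref{a4}. The specific form of the coefficients plays no role, and we work in the following setting. From now on,
\begin{equation*}
0<\alpha\le\beta\le1\ , \qquad \lambda=\alpha+\beta\in(1,2]\ ,
\end{equation*}
the coefficients are measurable, $b$ satisfies \eqref{a2}, and there are positive constants $K_1$, $A$, $B$, $\eta$, and $\delta$ such that
\begin{subequations}\label{a5}
\begin{align}
& 0\le K(x,y)=K(y,x)\le K_1x^\beta y^\alpha\ , \qquad 0<y\le x\ , \label{a5a}\\
& 0\le a(x)\le A(1+x)\ , \qquad x>0\ , \label{a5b}\\
& \int_0^y x^{-\eta}b(x,y)\dd x\le By^{-\eta}\ , \quad \int_0^y x^2b(x,y)\dd x\le(1-\delta)y^2\ , \qquad y>0\ . \label{a5c}
\end{align}
\end{subequations}
The condition \eqref{a5c} holds for $b(x,y)=(\zeta+2)x^\zeta y^{-\zeta-1}$ with $\zeta>-1$. The results on gelation also require a constant $K_0>0$ such that
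\begin{equation}
K(x,y)\ge K_0x^\beta y^\alpha\ , \qquad 0<y\le x\ . \label{a6}
\end{equation}
For $k\ge0$, we write $X_k:=L^1((0,\infty),x^k\mathrm{d}x)$ and $M_k(g):=\int_0^\infty x^kg(x)\dd x$, and $X_k^+$ is the set of non-negative elements of $X_k$. Weak solutions are always global in time and are understood in the sense of Definition~\ref{defb1} below.

Our first result describes when gelation cannot be avoided. It turns out to be complete in that case.

\begin{theorem}\label{thm1}
Assume \eqref{a5} and \eqref{a6}, and that there is $\mu>\lambda-1$ such that
\begin{equation}
\sup_{x\in(0,1)}\frac{a(x)}{x^{\mu}}<\infty \qquad\text{ and }\qquad \lim_{x\to\infty}\frac{a(x)}{x^{\beta-1}}=0\ . \label{a7}
\end{equation}
Let $f$ be a weak solution to \eqref{a1} with $f^{in}\in X_0^+\cap X_1$. Then $t\mapsto M_1(f(t))$ is non-increasing and
\begin{equation*}
\lim_{t\to\infty}M_1(f(t))=0\ .
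\end{equation*}
In particular, the only mass-conserving weak solution is $f\equiv0$.
\end{theorem}

Heuristically, the exponent $\beta-1$ arises as follows. A very large particle of size $x$ grows by absorbing the bulk of the distribution, and its size doubles at a rate of order $x^{\beta-1}$, with a prefactor depending on the bulk. However small this prefactor, the doubling rate eventually exceeds $a(x)$ under the second condition in \eqref{a7}. The first condition prevents the bulk from drifting to size zero. The next two results show that neither exponent in \eqref{a7} can be improved. We begin with large sizes.

\begin{theorem}\label{thm2}
Assume \eqref{a5}, and that there are $\sigma\in[\beta-1,\lambda-1)$, $a_0>0$, and $R_0\ge1$ such that
\begin{equation}
a(x)\ge a_0x^\sigma\ , \qquad x\ge R_0\ . \label{a8}
\end{equation}
Set $m:=\lambda-\sigma\in(1,1+\alpha]$.
\begin{itemize}
\item[(a)] There are $\varepsilon_0>0$ and $C>0$ such that, if $f^{in}\in X_0^+\cap X_2$ and $\mathcal{N}:=M_1(f^{in})+M_m(f^{in})\le\varepsilon_0$, then \eqref{a1} has a unique weak solution $f$. It is mass-conserving and $M_m(f(t))\le C\mathcal{N}$ for $t\ge0$.
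\item[(b)] Assume further \eqref{a6} and that $x^{-\sigma}a(x)$ is bounded on $[1,\infty)$. Given $k\in[1,m)$ and $\varepsilon>0$, there is a compactly supported $f^{in}\in X_0^+$ with $M_1(f^{in})+M_k(f^{in})\le\varepsilon$ for which \eqref{a1} has no mass-conserving weak solution.
\end{itemize}
\end{theorem}

Thus a small mass is not sufficient to rule out gelation, and $m$ is the least order of a moment whose smallness is. We next turn to small sizes. If small particles break up fast enough, then any algebraic decay of $a$ at infinity is allowed.

\begin{theorem}\label{thm3}
Assume \eqref{a5}, and that there are $p\ge2$ and $a_0>0$ such that
\begin{equation}
a(x)\ge a_0\min\left\{x^{\lambda-1},x^{(\lambda-p)/2}\right\}\ , \qquad x>0\ . \label{a9}
\end{equation}
There are $\varepsilon_0>0$ and $C>0$ such that, if $f^{in}\in X_0^+\cap X_p$ and $\mathcal{N}:=M_1(f^{in})+M_p(f^{in})\le\varepsilon_0$, then \eqref{a1} has a unique weak solution $f$. It is mass-conserving and $M_\lambda(f(t))\le C\mathcal{N}/(1+t)$ for $t\ge0$.
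\end{theorem}

The three theorems cover every rate $a$ which is comparable to $x^\mu$ on $(0,1)$ and to $x^\sigma$ on $[1,\infty)$, with $\mu\ge0$ and $\sigma<\lambda-1$. For such a rate, under \eqref{a5} and \eqref{a6}, a non-zero mass-conserving solution exists if and only if $\mu\le\lambda-1$ or $\sigma\ge\beta-1$. In the model case \eqref{a4} we have $\mu=1$ and $\sigma=\gamma+1$, which gives the following classification.

\begin{corollary}\label{cor4}
Let $K$, $a$, and $b$ be given by \eqref{a4} with $\lambda>1$ and $\gamma<\lambda-2$.
\begin{itemize}
\item[(a)] If $\gamma\ge\beta-2$, then every $f^{in}\in X_0^+\cap X_2$ which is small enough in $X_1\cap X_{\lambda-\gamma-1}$ gives rise to a unique weak solution, and this solution is mass-conserving.
\item[(b)] If $\gamma<\beta-2$ and $\lambda=2$, then the same is true for every $f^{in}\in X_0^+$ which is small enough in $X_1\cap X_{-2\gamma}$.
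\item[(c)] If $\gamma<\beta-2$ and $\lambda<2$, then the mass of every weak solution converges to zero as $t\to\infty$.
\end{itemize}
\end{corollary}

Since $(\lambda-3)/2-(\beta-2)=(1+\alpha-\beta)/2>0$, the first half of the prediction recalled above is correct once smallness is measured in the appropriate space. The second half is false for every choice of $(\alpha,\beta)$: it fails for $\gamma\in[\beta-2,(\lambda-3)/2)$, and for all $\gamma<(\lambda-3)/2$ in the case of the multiplicative kernel.

\begin{remark}\label{rem5}
Theorem~\ref{thm1} applies to any weak solution and does not assert that there is one. For \eqref{a4} with $\beta<1$, existence past the gelation time is known \cite{ELMP03, LaMi02}. We obtain no rate of decay for the mass. Rates $a$ which oscillate across the thresholds, or which are $o(x^{\lambda-1})$ as $x\to0$ without satisfying the first condition in \eqref{a7}, are not completely classified here.
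\end{remark}

The proof of Theorem~\ref{thm1} is given in Section~\ref{s2} and uses the sublinear weights $x\min\{1,(R/x)^\theta\}$. Weights of this kind, and the summation of the resulting estimates over geometric scales, go back to \cite{EMP02, Jeon98}, see also \cite{Four25}. With $\theta<\lambda-1$ and $\theta>\lambda-1$, respectively, they show that the mass which is never lost stays away from infinity and from zero, uniformly in time. These two estimates only involve collisions between particles of comparable sizes. We then use the collisions between this residual mass and much larger particles to show that sizes beyond some $R_1$ carry no mass on time average. Finally, this property propagates from $R_1$ down to arbitrarily small sizes, so that there is no residual mass.

Theorems~\ref{thm2} and~\ref{thm3} rest on the dissipation of superlinear moments by fragmentation, a tool used in \cite{daCo95, ELMP03, Laur18} and combined with a smallness condition in \cite{FoMi04, Laur19}. The difficulty is that the dissipation does not control the moment itself when $a$ vanishes at infinity. In Section~\ref{s3} it is overcome by a maximum principle for a sequence of truncated moments in the first case, and by a time-dependent interpolation in the second. Existence and uniqueness are deduced in Section~\ref{s4} from a weighted $L^1$-estimate of the type found in \cite{EMRR05, Laur18, Norr99, Stew90}.

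\section{Gelation}\label{s2}

\subsection{Preliminaries}\label{s2.1}

In this subsection only \eqref{a5} is assumed.

\begin{definition}\label{defb1}
Let $f^{in}\in X_0^+\cap X_1$ and $\varrho=M_1(f^{in})$. A weak solution to \eqref{a1} is a weakly continuous map $f:[0,\infty)\to X_0^+$ such that $f(0)=f^{in}$, $M_1(f(t))\le\varrho$ for $t\ge0$, and
\begin{align}
\int_0^\infty\vartheta(x)[f(t,x)-f(s,x)]\dd x & =\frac12\int_s^t\!\int_0^\infty\!\!\int_0^\infty K(x,y)\chi_\vartheta(x,y)f(\tau,x)f(\tau,y)\dd y\dd x\dd\tau \nonumber\\
& \qquad -\int_s^t\!\int_0^\infty a(y)N_\vartheta(y)f(\tau,y)\dd y\dd\tau \label{b1}
\end{align}
for all $0\le s\le t$ and $\vartheta\in L^\infty(0,\infty)$, where
\begin{equation*}
\chi_\vartheta(x,y):=\vartheta(x+y)-\vartheta(x)-\vartheta(y)\ , \qquad N_\vartheta(y):=\vartheta(y)-\int_0^y\vartheta(x)b(x,y)\dd x\ .
\end{equation*}
\end{definition}

All integrals in \eqref{b1} converge, because $M_0(f)$ is continuous in time and \eqref{a5} implies that
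\begin{equation}
K(x,y)\le K_1(1+x)(1+y)\ , \qquad \int_0^yb(x,y)\dd x\le B\ . \label{b2}
\end{equation}
Given a weak solution $f$, a weight $w\ge0$, and $R>0$, we set
\begin{equation*}
E_w(t):=\int_0^\infty xw(x)f(t,x)\dd x\ , \qquad Q_R(t):=\int_R^\infty xf(t,x)\dd x\ ,
\end{equation*}
and we often omit the time variable. For $\vartheta(x)=xw(x)$, we have by \eqref{a2}
\begin{equation}
\begin{split}
\chi_\vartheta(x,y) & =x[w(x+y)-w(x)]+y[w(x+y)-w(y)]\ ,\\
N_\vartheta(y) & =\int_0^y[w(y)-w(x)]\,x\,b(x,y)\dd x\ .
\end{split}\label{b3}
\end{equation}

Differential inequalities are meant in integrated form: $g'\le h$ on an interval means that $g$ is continuous, $h$ is locally integrable, and $g(t)-g(s)\le\int_s^th(\tau)\dd\tau$ whenever $s\le t$. The following maximum principle will be used twice.

\begin{lemma}\label{lemb2}
Let $(g_k)_{k\ge0}$ be a sequence of non-negative functions converging uniformly to zero on $[0,T]$, and let $(\epsilon_k)_{k\ge0}$ be non-negative numbers. Assume that $g_k'\le h_k$ on $[0,T]$, with $h_k\le0$ a.e. on the set $\{g_k>g_{k+1}+\epsilon_k\}$, for all $k\ge0$. Then
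\begin{equation*}
g_0(t)\le\sup_{k\ge0}g_k(0)+\sum_{k=0}^\infty\epsilon_k\ , \qquad t\in[0,T]\ .
\end{equation*}
\end{lemma}

\begin{proof}
Put $S_k:=\max_{[0,T]}g_k$ and $L_k:=\max\{g_k(0),S_{k+1}+\epsilon_k\}$. If $g_k(t)>L_k$ for some $t$, let $s$ be the last time before $t$ at which $g_k(s)=L_k$. Then $h_k\le0$ a.e. in $(s,t)$, so that $g_k(t)\le L_k$, a contradiction. Hence $S_k\le L_k$ for all $k$ and, by induction,
\begin{equation*}
S_0\le\max\Big\{\sup_{k\ge0}g_k(0),S_n\Big\}+\sum_{k=0}^{n-1}\epsilon_k\ , \qquad n\ge1\ .
\end{equation*}
It remains to let $n\to\infty$.
\end{proof}

\subsection{Sublinear Moments}\label{s2.2}

In the remainder of Section~\ref{s2}, we assume \eqref{a5} and \eqref{a6}, we fix a weak solution $f$, and we put
\begin{equation*}
\varrho_\infty:=\inf_{t\ge0}M_1(f(t))\ , \qquad q:=\frac32\ .
\end{equation*}
The letter $c$ denotes positive constants depending only on $K_0$, $\lambda$, and the exponent $\theta$ introduced in the next lemma.

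\begin{lemma}\label{lemb3}
Let $\theta\in(0,1+\eta]$ be such that $x^{-\theta}a(x)$ is bounded on $[1,\infty)$. For $R>0$, set $w_R(x):=\min\{1,(R/x)^\theta\}$, $G_R:=E_{w_R}$, and
\begin{equation*}
D_R:=\int_0^\infty\!\!\int_0^\infty x[w_R(x)-w_R(x+y)]K(x,y)f(x)f(y)\dd y\dd x\ .
\end{equation*}
Then
\begin{equation}
G_R'\le-D_R+BR^\theta\int_R^\infty x^{1-\theta}a(x)f(x)\dd x \quad\text{ on }\; [0,\infty)\ , \label{b4}
\end{equation}
and
\begin{equation}
D_R\ge cR^{\lambda-1}\sum_{k=0}^\infty q^{k(\lambda-1-\theta)}u_{R,k}^2\ , \qquad u_{R,k}:=\int_{q^{k-1}R}^{q^kR}xf(x)\dd x\ . \label{b5}
\end{equation}
\end{lemma}

\begin{proof}
The continuity of $G_R$ follows from the weak continuity of $f$ and the bound $M_1(f)\le\varrho$, since $w_R$ vanishes at infinity. For $n\ge R$, the weight $w^n(x):=\min\{w_R(x),n/x\}$ is non-increasing and equal to one on $(0,R]$, and $\vartheta(x)=xw^n(x)$ is bounded. By \eqref{b3}, $N_\vartheta=0$ on $(0,R]$. For $y>R$, we use \eqref{a5c} and $1-\theta\ge-\eta$ to obtain
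\begin{equation*}
-N_\vartheta(y)\le R^\theta\int_0^yx^{1-\theta}b(x,y)\dd x\le BR^\theta y^{1-\theta}\ .
\end{equation*}
Together with \eqref{b1}, \eqref{b3}, and the symmetry of $K$, this gives \eqref{b4} with $w^n$ in place of $w_R$ in $G_R$ and $D_R$. The last term of \eqref{b4} is bounded in time by the assumption on $a$, and the integrand of the coagulation term has a sign. Fatou's lemma then yields \eqref{b4} as $n\to\infty$.

Next, let $k\ge0$, $\ell:=q^kR$, and $(x,y)\in(\ell/q,\ell)^2$. Then $x+y>4\ell/3$, whence
\begin{equation*}
w_R(x)-w_R(x+y)\ge\big(1-(3/4)^\theta\big)q^{-k\theta}\ ,
\end{equation*}
while $xK(x,y)\ge K_0q^{-\lambda}\ell^{\lambda-1}xy$ by \eqref{a6}. Summing the contributions of these disjoint squares to $D_R$ gives \eqref{b5}.
\end{proof}

\subsection{Large Sizes}\label{s2.3}

We first show that, up to a small error, the mass located at large sizes does not exceed the mass which is still to be lost.

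\begin{proposition}\label{propb4}
Assume that $a(x)\le A_1x^\sigma$ for $x\ge1$, with $A_1>0$ and $\sigma<\lambda-1$. There is $C_1>0$, which does not depend on $f$, such that
\begin{equation*}
Q_R(t)\le C_1\left[M_1(f(t))-\varrho_\infty+R^{\sigma+1-\lambda}\right]\ , \qquad t\ge0\ ,\ R\ge2\ .
\end{equation*}
\end{proposition}

\begin{proof}
Fix $\theta$ with $\max\{\sigma,0\}<\theta<\lambda-1$ and let $R\ge1$. The series $\sum_kq^{-k(\lambda-1-\theta)}$ converges and $Q_R\le\sum_ku_{R,k}$. Hence $D_R\ge cR^{\lambda-1}Q_R^2$ by \eqref{b5} and the Cauchy-Schwarz inequality. As $\sigma<\theta$, we deduce from \eqref{b4} that
\begin{equation*}
G_R'\le h:=Q_R\left(A_1BR^\sigma-cR^{\lambda-1}Q_R\right)\ .
\end{equation*}
Moreover, by the definition of $w_R$,
\begin{equation}
(1-2^{-\theta})Q_{2R}\le M_1(f)-G_R\le Q_R\ . \label{b6}
\end{equation}
Set $\epsilon_R:=2A_1BR^{\sigma+1-\lambda}/c$. At any time at which $G_R<\varrho_\infty-\epsilon_R$, we have $Q_R>\epsilon_R$ by \eqref{b6}, and thus $h\le-A_1BR^\sigma\epsilon_R$. Therefore, if the inequality $G_R<\varrho_\infty-\epsilon_R$ held at some time, it would persist afterwards and $G_R$ would diverge to $-\infty$. Since $G_R\ge0$, we conclude that $G_R\ge\varrho_\infty-\epsilon_R$ on $[0,\infty)$. The first inequality in \eqref{b6} now gives the claim.
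\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}~(b)]
For a mass-conserving solution, Proposition~\ref{propb4} gives $Q_R(0)\le C_1R^{1-m}$ for $R\ge2$. There is thus no such solution if $f^{in}$ is supported in $[R,2R]$ and $M_1(f^{in})=2C_1R^{1-m}$. For this initial condition, $M_1(f^{in})+M_k(f^{in})\le2^{k+1}C_1R^{k-m}$, which is less than $\varepsilon$ for $R$ large.
\end{proof}

\subsection{Small Sizes}\label{s2.4}

We now assume \eqref{a7} as well. Since $\beta\le1$, it implies together with \eqref{a5b} that $a$ is bounded.

\begin{lemma}\label{lemb5}
There holds
\begin{equation*}
\lim_{R\to0}\ \sup_{t\ge0}\int_0^Rxf(t,x)\dd x=0\ .
\end{equation*}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lemb3} with $\theta:=\min\{\mu,1+\eta\}$. Then $\omega:=(\theta+1-\lambda)/2$ is positive, and there is $A_2>0$ such that $a(x)\le A_2x^\theta$ for all $x>0$. Let $R>0$. The weights $w_R\ge w_{R/q}$ coincide on $(0,R/q]$, so that
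\begin{equation*}
0\le G_R-G_{R/q}\le\int_{R/q}^\infty xw_R(x)f(x)\dd x\le q^\theta\sum_{k=0}^\infty q^{-k\theta}u_{R,k}\ .
\end{equation*}
Since $\sum_kq^{-k(\lambda-1+\theta)}<\infty$, it follows from \eqref{b4}, \eqref{b5}, and the Cauchy-Schwarz inequality that
\begin{equation*}
G_R'\le-cR^{\lambda-1}\left(G_R-G_{R/q}\right)^2+A_2B\varrho R^\theta\ .
\end{equation*}
The right-hand side is non-positive when $G_R>G_{R/q}+LR^\omega$, where $L:=(A_2B\varrho/c)^{1/2}$. In addition, $xw_R(x)\le R^{\min\{\theta,1\}}(1+x)$, so that $G_R\to0$ as $R\to0$, uniformly on bounded time intervals. We may thus apply Lemma~\ref{lemb2} on any interval $[0,T]$, with $g_k=G_{q^{-k}R}$ and $\epsilon_k=L(q^{-k}R)^\omega$. This gives
\begin{equation*}
\int_0^Rxf(t,x)\dd x\le G_R(t)\le G_R(0)+\frac{LR^\omega}{1-q^{-\omega}}\ , \qquad t\ge0\ ,
\end{equation*}
and the right-hand side vanishes as $R\to0$.
\end{proof}

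\subsection{Complete Gelation}\label{s2.5}

\begin{proof}[Proof of Theorem~\ref{thm1}]
In this proof, Lemma~\ref{lemb3} is used with $\theta=1$. It provides
\begin{equation}
G_R'\le-D_R+BR\int_R^\infty a(x)f(x)\dd x\le-D_R+B\|a\|_\infty Q_R\ , \qquad R>0\ . \label{b7}
\end{equation}
As $R\to\infty$, $G_R(t)\to M_1(f(t))$ and $Q_R(t)\to0$ for each $t\ge0$, with $Q_R\le\varrho$. Hence $M_1(f)$ is non-increasing by dominated convergence, and it converges to $\varrho_\infty$. Assume for contradiction that $\varrho_\infty>0$, and define
\begin{equation*}
\overline{Q}(R):=\limsup_{T\to\infty}\frac1T\int_0^TQ_R(t)\dd t\ , \qquad R>0\ .
\end{equation*}

\noindent\textit{Step~1.} Since $a$ is bounded, Proposition~\ref{propb4} applies with $\sigma=0$ and shows that
\begin{equation}
\overline{Q}(R)\le\limsup_{t\to\infty}Q_R(t)\le C_1R^{1-\lambda}\ , \qquad R\ge2\ . \label{b8}
\end{equation}
By \eqref{b8} and Lemma~\ref{lemb5}, there are $t_0\ge0$ and $0<r_0<r_1$ such that
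\begin{equation}
\int_{r_0}^{r_1}yf(t,y)\dd y\ge\frac{\varrho_\infty}2\ , \qquad t\ge t_0\ . \label{b9}
\end{equation}

\noindent\textit{Step~2.} For $x>R\ge r_1$ and $y\in(r_0,r_1)$, we infer from \eqref{a6} that
\begin{equation*}
x[w_R(x)-w_R(x+y)]K(x,y)=\frac{Ry}{x+y}K(x,y)\ge\frac{K_0r_0^\alpha}2Rx^{\beta-1}y\ .
\end{equation*}
Setting $c_*:=K_0r_0^\alpha\varrho_\infty/8$ and using \eqref{b9}, we find
\begin{equation*}
D_R(t)\ge2c_*R\int_R^\infty x^{\beta-1}f(t,x)\dd x\ , \qquad t\ge t_0\ ,\ R\ge r_1\ .
\end{equation*}
By \eqref{a7}, there is $R_1\ge r_1$ such that $Ba(x)\le c_*x^{\beta-1}$ for $x>R_1$. The first inequality in \eqref{b7} with $R=R_1$ then implies that
\begin{equation*}
c_*R_1\int_{t_0}^\infty\!\!\int_{R_1}^\infty x^{\beta-1}f(t,x)\dd x\dd t\le G_{R_1}(t_0)\le\varrho\ .
\end{equation*}
In particular, $Q_{R_1}-Q_R$ is integrable on $(0,\infty)$ for every $R>R_1$, so that $\overline{Q}(R_1)=\overline{Q}(R)$. Letting $R\to\infty$ and recalling \eqref{b8}, we obtain $\overline{Q}(R_1)=0$.

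\smallskip
\noindent\textit{Step~3.} Let $R>0$ be such that $\overline{Q}(R)=0$. Keeping only the term $k=0$ in \eqref{b5}, we deduce from \eqref{b7} that
\begin{equation*}
\frac{cR^{\lambda-1}}T\int_0^T\left(Q_{R/q}-Q_R\right)^2\dd t\le\frac\varrho T+\frac{B\|a\|_\infty}T\int_0^TQ_R\dd t\ .
\end{equation*}
The right-hand side vanishes as $T\to\infty$, and the Cauchy-Schwarz inequality gives $\overline{Q}(R/q)=0$. By Step~2 and induction, $\overline{Q}(q^{-n}R_1)=0$ for all $n\ge0$. As $\overline{Q}$ is non-increasing, $\overline{Q}(r_0)=0$, which contradicts \eqref{b9}. Therefore $\varrho_\infty=0$.
\end{proof}

\section{Mass Conservation}\label{s3}

In this section, only \eqref{a5} is assumed unless otherwise stated, and $f$ is an arbitrary weak solution to \eqref{a1} with $f^{in}\in X_0^+\cap X_2$. We emphasize that no superlinear moment of $f$ is known to be finite at this stage.

\subsection{Superlinear Moments}\label{s3.1}

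For $p\ge1$, let $\mathcal{W}_p$ be the set of positive non-decreasing functions $w$ on $(0,\infty)$ such that $x^{-p}w(x)$ is non-increasing, and put $\Gamma_p:=2^{p+1}K_1$. We also define
\begin{equation*}
V_n(t,x):=x^{\beta-1}\int_0^{\min\{x,n\}}y^{1+\alpha}f(t,y)\dd y\ , \qquad n\in[1,\infty]\ ,
\end{equation*}
and $V:=V_\infty$. Since $\beta\le1$,
\begin{equation}
V_n(t,x)\le\int_0^ny^\lambda f(t,y)\dd y\ , \qquad V(t,x)\le x^{\lambda-k}M_k(f(t))\ , \quad k\in[1,1+\alpha]\ . \label{c1}
\end{equation}

\begin{lemma}\label{lemc1}
Let $w\in\mathcal{W}_p$, $n\in[1,\infty)$, $w^n(x):=w(\min\{x,n\})$, and $\vartheta^n(x):=xw^n(x)$. Then $N_{\vartheta^n}\ge0$. If $s\ge0$ is such that $M_1(f(s))=\varrho$, then, for $t\ge s$,
\begin{equation}
E_{w^n}(t)+\int_s^t\!\int_0^\infty aN_{\vartheta^n}f\dd x\dd\tau\le E_{w^n}(s)+\Gamma_p\int_s^t\!\int_0^\infty V_n\vartheta^nf\dd x\dd\tau\ . \label{c2}
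\end{equation}
\end{lemma}

\begin{proof}
The sign of $N_{\vartheta^n}$ is clear from \eqref{b3}. Let $0<y\le x$. As $w^n\in\mathcal{W}_p$,
\begin{equation*}
w^n(x+y)\le\left(1+\frac yx\right)^pw^n(x)\le\min\left\{2^p,1+2^p\frac yx\right\}w^n(x)\ .
\end{equation*}
Thus $\chi_{\vartheta^n}(x,y)\le2^{p+1}yw^n(x)$ by \eqref{b3}, and $\chi_{\vartheta^n}(x,y)=0$ if $y\ge n$. Owing to \eqref{a5a},
\begin{equation}
K(x,y)\chi_{\vartheta^n}(x,y)\le\Gamma_p\,\vartheta^n(x)\,x^{\beta-1}y^{1+\alpha}\mathbf{1}_{(0,n)}(y)\ , \qquad 0<y\le x\ . \label{c3}
\end{equation}
The function $\vartheta(x):=\vartheta^n(x)-w(n)x$ is bounded, and $\chi_\vartheta=\chi_{\vartheta^n}$, $N_\vartheta=N_{\vartheta^n}$. For this choice, the left-hand side of \eqref{b1} equals
\begin{equation*}
E_{w^n}(t)-E_{w^n}(s)+w(n)\left[\varrho-M_1(f(t))\right]\ge E_{w^n}(t)-E_{w^n}(s)\ ,
\end{equation*}
and \eqref{c2} follows from \eqref{c3} and the symmetry of $K\chi_\vartheta$.
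\end{proof}

As in \cite{Norr99}, we first derive a bound which is local in time.

\begin{lemma}\label{lemc2}
Let $T_*$ be the supremum of the times $T\ge0$ such that $M_\lambda(f)$ is bounded on $[0,T]$. Then $T_*>0$ and $M_1(f(t))=\varrho$ for $t\in[0,T_*)$. If $T_*<\infty$, then $M_\lambda(f)$ is unbounded on $[0,T_*)$.
\end{lemma}

\begin{proof}
For $\vartheta(x)=\min\{x,R\}$, we have $N_\vartheta\le0$ and
\begin{equation*}
K(x,y)\chi_\vartheta(x,y)\ge-K_1x^\lambda y\,\mathbf{1}_{(R/2,\infty)}(x)\ , \qquad 0<y\le x\ .
\end{equation*}
Consequently, by \eqref{b1},
\begin{equation*}
\varrho\ge M_1(f(t))\ge\int_0^\infty\min\{x,R\}f^{in}(x)\dd x-K_1\varrho\int_0^t\!\int_{R/2}^\infty x^\lambda f(\tau,x)\dd x\dd\tau\ .
\end{equation*}
If $t<T_*$, then letting $R\to\infty$ gives $M_1(f(t))=\varrho$.

Consider next $s\in\{0\}\cup(0,T_*)$ and $w(x)=x^{\lambda-1}$, which belongs to $\mathcal{W}_1$. Then $V_n\le E_{w^n}$ by \eqref{c1}, and Lemma~\ref{lemc1} shows that the bounded function $E_{w^n}$ satisfies
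\begin{equation*}
E_{w^n}(t)\le M_\lambda(f(s))+\Gamma_1\int_s^tE_{w^n}(\tau)^2\dd\tau\ , \qquad t\ge s\ .
\end{equation*}
Integrating this inequality and letting $n\to\infty$, we find that $M_\lambda(f(t))\le2M_\lambda(f(s))$ as long as $2\Gamma_1M_\lambda(f(s))(t-s)\le1$. The choice $s=0$ gives $T_*>0$, and the last assertion is obtained by taking $s$ close to $T_*$.
\end{proof}

\begin{lemma}\label{lemc3}
Let $w\in\mathcal{W}_p$ be such that $E_w(0)<\infty$, and set $I(t):=\int_0^tM_\lambda(f(\tau))\dd\tau$. For $t\in[0,T_*)$ and $r>0$,
\begin{align}
E_w(t) & \le e^{\Gamma_pI(t)}E_w(0)\ , \label{c4}\\
\int_r^\infty xw(x)f(t,x)\dd x & \le e^{\Gamma_{p+1}I(t)}\int_0^\infty xw(x)\min\left\{1,\frac xr\right\}f^{in}(x)\dd x\ , \label{c5}
\end{align}
and $E_w$ is continuous on $[0,T_*)$. If, in addition, $x^{-\nu}w(x)$ is non-decreasing for some $\nu\in(0,1]$, then
\begin{equation}
E_w'\le\int_0^\infty\left[\Gamma_pV(x)-\nu\delta a(x)\right]xw(x)f(x)\dd x \quad\text{ on }\;[0,T_*)\ . \label{c6}
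\end{equation}
\end{lemma}

\begin{proof}
Since $V_n\le M_\lambda(f)$, the bound \eqref{c4} follows from \eqref{c2} with $s=0$, Gronwall's lemma, and monotone convergence. Applying it to the weight $w(x)\min\{1,x/r\}$, which belongs to $\mathcal{W}_{p+1}$, gives \eqref{c5}. The right-hand side of \eqref{c5} vanishes as $r\to\infty$, locally uniformly on $[0,T_*)$. The weak continuity of $f$ thus implies the continuity of $E_w$.

Under the additional assumption, $w(y)-w(x)\ge(1-(x/y)^\nu)w(y)\ge\nu(1-x/y)w(y)$ for $0<x<y$. Hence, by \eqref{a2}, \eqref{a5c}, and \eqref{b3},
\begin{equation*}
N_{\vartheta^n}(y)\ge\nu\delta\,yw(y)\mathbf{1}_{(0,n)}(y)\ , \qquad y>0\ .
\end{equation*}
We insert this bound in \eqref{c2}, which is valid for $0\le s\le t<T_*$ by Lemma~\ref{lemc2}, and let $n\to\infty$ to obtain \eqref{c6}.
\end{proof}

\subsection{Fragmentation of Large Particles}\label{s3.2}

\begin{proposition}\label{propc4}
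Assume \eqref{a8} and let $m=\lambda-\sigma$. There are positive constants $\varepsilon_0$ and $C_2$, depending only on $\alpha$, $\beta$, $K_1$, $\delta$, $a_0$, $\sigma$, and $R_0$, with the following property. If $\mathcal{N}:=\varrho+M_m(f^{in})\le\varepsilon_0$, then $T_*=\infty$ and
\begin{equation*}
M_m(f(t))\le C_2\mathcal{N}\ , \qquad M_2(f(t))\le M_2(f^{in})+\Gamma_3R_0^\lambda t\ , \qquad t\ge0\ .
\end{equation*}
\end{proposition}

\begin{proof}
Set $\nu:=m-1\in(0,1]$, $c_1:=\nu\delta a_0/2$, and $\varepsilon_1:=c_1/\Gamma_3$. Assume that $\varrho\le1$, and let $T\in(0,T_*)$ be such that
\begin{equation}
M_m(f(t))\le\varepsilon_1\ , \qquad t\in[0,T]\ . \label{c7}
\end{equation}
We use \eqref{c1} with $k=m$ when $x\ge R_0$ and with $k=1$ when $x<R_0$. In view of \eqref{a8}, this gives, on $[0,T]$,
\begin{equation*}
\Gamma_3V(x)-\nu\delta a(x)\le-c_1x^\sigma\mathbf{1}_{[R_0,\infty)}(x)+\Gamma_3R_0^{\lambda-1}\mathbf{1}_{(0,R_0)}(x)\ .
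\end{equation*}
Therefore, for any $w\in\mathcal{W}_3$ such that $E_w(0)<\infty$ and $x^{-\nu}w(x)$ is non-decreasing, \eqref{c6} yields
\begin{equation}
E_w'\le-c_1\int_{R_0}^\infty x^{1+\sigma}w(x)f(x)\dd x+\Gamma_3R_0^{\lambda-1}w(R_0)\varrho \quad\text{ on }\;[0,T]\ . \label{c8}
\end{equation}

For $k\ge0$, define
\begin{equation*}
r_k:=2^kR_0\ , \qquad v_k(x):=x^\nu\min\left\{1,\frac{x^2}{r_k^2}\right\}\ , \qquad g_k:=E_{v_k}\ .
\end{equation*}
Each $v_k$ is admissible in \eqref{c8}, with $v_k(R_0)=4^{-k}R_0^\nu$ and $g_k(0)\le M_m(f^{in})$. Furthermore, $g_k(0)\to0$ as $k\to\infty$, so that $g_k\to0$ uniformly on $[0,T]$ by \eqref{c4}. Next, $v_k=v_{k+1}$ on $[r_{k+1},\infty)$, while $r_{k+1}x^\sigma\ge x^{1+\sigma}\ge1$ for $x\in[R_0,r_{k+1}]$, because $\sigma>-1$. Hence
\begin{equation*}
g_k-g_{k+1}\le\int_0^{r_{k+1}}xv_k(x)f(x)\dd x\le v_k(R_0)\varrho+r_{k+1}\int_{R_0}^\infty x^{1+\sigma}v_k(x)f(x)\dd x\ .
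\end{equation*}
Combining this inequality with \eqref{c8}, we arrive at
\begin{equation*}
g_k'\le-\frac{c_1}{r_{k+1}}\left(g_k-g_{k+1}-d_k\varrho\right)\ , \qquad d_k:=4^{-k}R_0^\nu\left(1+\frac{2^{k+1}\Gamma_3R_0^\lambda}{c_1}\right)\ .
\end{equation*}
The series $\sum_kd_k$ converges, and Lemma~\ref{lemb2} implies that
\begin{equation}
M_m(f(t))\le g_0(t)+R_0^\nu\varrho\le C_2\mathcal{N}\ , \qquad t\in[0,T]\ , \label{c9}
\end{equation}
with $C_2:=1+R_0^\nu+\sum_kd_k$.

We now choose $\varepsilon_0:=\min\{1,\varepsilon_1/(2C_2)\}$. If $\mathcal{N}\le\varepsilon_0$, then $M_m(f^{in})<\varepsilon_1$, and \eqref{c9} improves \eqref{c7} by a factor of two. As $M_m(f)$ is continuous on $[0,T_*)$ by Lemma~\ref{lemc3}, both \eqref{c7} and \eqref{c9} hold for all $T<T_*$. The bound on $M_2(f)$ on $[0,T_*)$ is then \eqref{c8} with $w(x)=x$. Finally, $M_\lambda\le M_1+M_2$, and Lemma~\ref{lemc2} gives $T_*=\infty$.
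\end{proof}

\subsection{Fragmentation of Small Particles}\label{s3.3}

\begin{proposition}\label{propc5}
Assume \eqref{a9}. There are positive constants $\varepsilon_0$ and $C_3$, depending only on $\lambda$, $K_1$, $\delta$, $a_0$, and $p$, with the following property. If $\mathcal{N}:=\varrho+M_p(f^{in})\le\varepsilon_0$, then $T_*=\infty$ and
\begin{equation*}
M_\lambda(f(t))\le\frac{C_3\mathcal{N}}{1+t}\ , \qquad M_p(f(t))\le\mathcal{N}(1+t)\ , \qquad t\ge0\ .
\end{equation*}
\end{proposition}

\begin{proof}
Set $\varepsilon_1:=1/\Gamma_{p-1}\le1/\Gamma_1$, and let $T\in(0,T_*)$ be such that
\begin{equation}
(1+t)M_\lambda(f(t))\le\varepsilon_1\ , \qquad t\in[0,T]\ . \label{c10}
\end{equation}
By \eqref{c4} with $w(x)=x^{p-1}$,
\begin{equation}
M_p(f(t))\le\mathcal{N}(1+t)\ , \qquad t\in[0,T]\ . \label{c11}
\end{equation}
Also, since $V\le M_\lambda(f)$, it follows from \eqref{c6} with $w(x)=x^{\lambda-1}$ and \eqref{c10} that
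\begin{equation}
M_\lambda(f)'\le\frac{M_\lambda(f)}{1+t}-(\lambda-1)\delta\int_0^\infty x^\lambda a(x)f(x)\dd x \quad\text{ on }\;[0,T]\ . \label{c12}
\end{equation}
Let $u>0$ and $x>0$. If $u>a(x)/a_0$, then $u>x^{\lambda-1}$ or $u^2>x^{\lambda-p}$ by \eqref{a9}. In all cases,
\begin{equation*}
u\le\frac{a(x)}{a_0}+u^2x^{1-\lambda}+u^3x^{p-\lambda}\ ,
\end{equation*}
and therefore
\begin{equation*}
\frac1{a_0}\int_0^\infty x^\lambda a(x)f(x)\dd x\ge uM_\lambda(f)-u^2\varrho-u^3M_p(f)\ .
\end{equation*}
We take $u=L/(1+t)$ with $L:=3/((\lambda-1)\delta a_0)$, and infer from \eqref{c11} and \eqref{c12} that
\begin{equation*}
M_\lambda(f)'\le-\frac{2M_\lambda(f)}{1+t}+\frac{3L(1+L)\mathcal{N}}{(1+t)^2} \quad\text{ on }\;[0,T]\ .
\end{equation*}
Since $M_\lambda(f^{in})\le\mathcal{N}$, integration gives $(1+t)^2M_\lambda(f(t))\le\mathcal{N}+3L(1+L)\mathcal{N}t$. Thus $(1+t)M_\lambda(f(t))\le C_3\mathcal{N}$ on $[0,T]$, with $C_3:=1+3L(1+L)$.

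If $\mathcal{N}\le\varepsilon_0:=\varepsilon_1/(2C_3)$, then $M_\lambda(f^{in})<\varepsilon_1$ and the last bound improves \eqref{c10}. By continuity, \eqref{c10} holds for all $T<T_*$, and $T_*=\infty$ by Lemma~\ref{lemc2}.
\end{proof}

\section{Existence and Uniqueness}\label{s4}

Let $\|g\|:=\int_0^\infty(1+x)|g(x)|\dd x$ be the norm of $X_0\cap X_1$. Both existence and uniqueness are consequences of the next estimate.

\begin{lemma}\label{lemd1}
Let $(K,a,b)$ and $(\tilde K,a,b)$ satisfy \eqref{a5}, and let $f$ and $\tilde f$ be corresponding weak solutions. Assume that $\int_0^\infty(1+x)^2(f+\tilde f)(t,x)\dd x\le\Lambda$ for $t\in[0,T]$. Then
\begin{equation*}
\|(f-\tilde f)(t)\|\le e^{(K_1\Lambda+AB)T}\left(\|(f-\tilde f)(0)\|+\int_0^T\mathcal{R}(\tau)\dd\tau\right)\ , \qquad t\in[0,T]\ ,
\end{equation*}
where
\begin{equation*}
\mathcal{R}:=\frac32\int_0^\infty\!\!\int_0^\infty(1+x+y)\,|K-\tilde K|(x,y)\,\tilde f(x)\tilde f(y)\dd y\dd x\ .
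\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{a2}, \eqref{a5b}, \eqref{b2}, and the bound on the second moments, the reaction terms in both equations are bounded in $X_0\cap X_1$ on $[0,T]$. It then follows from \eqref{b1} that, for a.e. $x>0$, both equations hold in time-integrated form. In particular, $F:=f-\tilde f$ is absolutely continuous in time for a.e. $x$, with $\partial_t|F|=\mathrm{sign}(F)\,\partial_tF$. Setting $\vartheta(t,x):=(1+x)\,\mathrm{sign}(F(t,x))$ and using Fubini's theorem and the symmetry of $K\chi_\vartheta$, we obtain
\begin{equation*}
\|F\|'\le\frac12\int_0^\infty\!\!\int_0^\infty(K\chi_\vartheta)(x,y)F(x)(f+\tilde f)(y)\dd y\dd x-\int_0^\infty aN_\vartheta F\dd y+\mathcal{R}\ .
\end{equation*}
Now,
\begin{equation*}
\chi_\vartheta(x,y)F(x)\le\left[(1+x+y)-(1+x)+(1+y)\right]|F(x)|\le2(1+y)|F(x)|\ ,
\end{equation*}
and, by \eqref{a2} and \eqref{b2},
\begin{equation*}
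-N_\vartheta(y)F(y)\le\left[\int_0^y(1+x)b(x,y)\dd x-(1+y)\right]|F(y)|\le B|F(y)|\ .
\end{equation*}
Hence $\|F\|'\le(K_1\Lambda+AB)\|F\|+\mathcal{R}$, and Gronwall's lemma gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}~(a) and Theorem~\ref{thm3}]
Let $\varepsilon_0$ be given by Proposition~\ref{propc4} in the first case and by Proposition~\ref{propc5} in the second. According to these propositions and Lemma~\ref{lemc2}, every weak solution with initial condition $f^{in}$ is mass-conserving, satisfies the stated estimate, and has a locally bounded second moment. Uniqueness then follows from Lemma~\ref{lemd1} with $\tilde K=K$.

As for existence, let $j\ge2$ and set $K^{j}(x,y):=K(x,y)\mathbf{1}_{(0,j)}(x+y)$ and $f_j^{in}:=f^{in}\mathbf{1}_{(0,j)}$. With these data, \eqref{a1} is an ordinary differential equation in $L^1(0,j)$, whose right-hand side is the sum of a bounded linear term and a bounded quadratic term. The gain terms preserve positivity and the loss terms are proportional to the unknown, so that it has a unique local non-negative solution $f_j$. This solution conserves mass and satisfies $M_0(f_j)'\le AB(M_0(f_j)+\varrho)$, and it is thus global. After extension by zero for $x\ge j$, it is a weak solution to \eqref{a1} with coefficients $(K^{j},a,b)$.

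These coefficients satisfy \eqref{a5} with the same constants, and $f_j^{in}\le f^{in}$. Proposition~\ref{propc4} or Proposition~\ref{propc5} therefore applies to $f_j$. Given $T>0$, it shows that $M_0(f_j)+M_2(f_j)$ is bounded on $[0,T]$, uniformly in $j$. By \eqref{c5} with $w(x)=x$, we also have
\begin{equation}
\lim_{r\to\infty}\ \sup_{j\ge2}\ \sup_{t\in[0,T]}\int_r^\infty x^2f_j(t,x)\dd x=0\ . \label{d1}
\end{equation}
For $i>j$ and $0<y\le x$, \eqref{b2} gives
\begin{equation*}
(1+x+y)\,|K^{i}-K^{j}|(x,y)\le8K_1x^2(1+y)\mathbf{1}_{[j/2,\infty)}(x)\ .
\end{equation*}
It follows from \eqref{d1} and Lemma~\ref{lemd1} that $(f_j)_{j\ge2}$ is a Cauchy sequence in $C([0,T];X_0\cap X_1)$ for every $T>0$. Its limit $f$ is non-negative, has mass $\varrho$ at all times, and satisfies $f(0)=f^{in}$. Finally, \eqref{a5b} and \eqref{b2} allow us to pass to the limit in \eqref{b1}, so that $f$ is a weak solution to \eqref{a1}.
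\end{proof}

\end{document}
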